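\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proofstart}{\noindent{\bf Proof.~}}
\newcommand{\proofend}{\hfill$\Box$\medskip}

\title{Two Cycle Covers and Two Matchings:\\
A Short Proof of Ratio $27/40$ for Maximum Asymmetric Traveling Salesman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum asymmetric traveling salesman problem (Max ATSP) asks for a heaviest
Hamiltonian cycle in a complete directed graph with nonnegative edge weights.
Short proofs are known for the approximation ratio $\frac23$, and Paluch obtained
$\frac7{10}$ by a much longer argument. We give a short proof of the ratio
$\frac{27}{40}=0.675$, by rounding the subtour linear program to a cycle cover
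and a matching.

This falls short of Paluch's theorem. Our proof does recover $\frac7{10}$ of the
fractional weight on every pair of vertices, except on pairs where one edge has
value above $\frac12$ and the opposite edge has positive value. We do not know
how to remove this exception.
\end{abstract}

\section{Introduction}

An instance of Max ATSP is a complete loopless directed graph $G=(V,E)$ with
weights $w:E\to\mathbb Q_{\ge0}$. The goal is a tour (a Hamiltonian cycle) of
maximum weight, and we write $opt$ for this weight. The problem contains the
maximal compression problem for strings \cite{TU} and has long served as a
subroutine for shortest superstrings \cite{Mucha}. The ratio $\frac23$ was
obtained by Kaplan, Lewenstein, Shafrir and Sviridenko \cite{KLSS}, and more
simply by Paluch, Elbassioni and van Zuylen \cite{PEZ}. Paluch \cite{P20}
presented a $\frac7{10}$-approximation algorithm built on half-edges, gadgets for
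triangles and a path-coloring with twenty colors.

The aim of this work was a simpler proof of the ratio $\frac7{10}$.
{\bf That aim is reached only in part.} For arbitrary instances we prove the
following.

\begin{theorem}\label{main}
Max ATSP has a deterministic polynomial-time $\frac{27}{40}$-approximation
algorithm.
\end{theorem}

The next theorem locates the missing $\frac1{40}$. Let $E[S]$ be the set of edges
with both ends in $S$. The subtour relaxation consists of the vectors
$x\in\mathbb R^E_{\ge0}$ satisfying
\begin{equation}\label{lp}
x(\delta^+(v))=x(\delta^-(v))=1\quad(v\in V),\qquad
x(E[S])\le|S|-1\quad(\emptyset\ne S\subsetneq V).
\end{equation}
A {\bf\em pair} is a set $\{(u,v),(v,u)\}$ of two opposite edges. It is
{\bf\em lopsided} if $x$ exceeds $\frac12$ on one of its edges and is positive on
the other. Let $L$ be the union of the lopsided pairs.

\begin{theorem}\label{fine}
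Let $|V|\ge4$ be even. Given a rational solution $x$ of \eqref{lp}, one can find
in polynomial time a tour of weight at least
\[
\frac7{10}\sum_{e\in E}w(e)x(e)-\frac1{40}\sum_{e\in L}w(e)x(e).
\]
\end{theorem}

So the ratio is $\frac7{10}$ whenever the optimal solution $x$ has no lopsided
pair, for example when it is half-integral.

\medskip\noindent
{\bf Two matchings in place of gadgets.\ }
We split one cycle cover $A$ and one matching into two sets of paths. If both are
sampled from $x$, their total expected weight is $\frac32$ times that of $x$,
which suggests the ratio $\frac34$. We use two matchings with different
weaknesses.

The first is sampled independently of $A$. Triangles do it no harm, but its edge
is wasted when it falls on a $2$-cycle of $A$. The second is cut out of a cycle
cover $B$ that shares no $2$-cycle with $A$. It takes only a third of each longer
cycle of $B$, but half of each $2$-cycle. Since $A$ and $B$ have the same
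distribution, the $2$-cycles that hurt the first matching help the second. Mixing
the two in proportion $2:3$ balances these effects at $\frac7{10}$, except on
lopsided pairs.

\medskip\noindent
{\bf Path-coloring.\ }
No new coloring method is needed. We remove the troublesome $2$-cycles by
reversing edges and then apply the classical lemma of Kosaraju, Park and Stein.
A reversal can destroy weight, because opposite edges have unrelated weights.
For our two matchings, however, the reversals nearly cancel in expectation.

\medskip\noindent
{\bf Previous and related results.\ }
Cycle covers are combined with matchings in the algorithms of Kosaraju, Park and
Stein \cite{KPS}, Bl\"aser \cite{B813}, and Lewenstein and Sviridenko \cite{LS},
with ratios $\frac{38}{63}$, $\frac8{13}$ and $\frac58$. The closest earlier works
are \cite{LS} and \cite{KLSS}. Our first matching follows the LP-based approach of
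\cite{LS}, and rounding the LP to two cycle covers without a common $2$-cycle is
the idea of \cite{KLSS}. Turning a $2$-cycle into a doubled edge, or shrinking it,
is known from the $\frac34$-approximation algorithms for weights zero and one
\cite{B34,P01}, where such a reversal is free. What we add is the second matching,
the accounting of reversals for general weights, and the mixture.

A ratio of $\frac34$ for general weights is announced in \cite{P14}. For shortest
superstrings a recent preprint \cite{OAI} gives ratio $2$, and our results yield
no improvement there.

\section{Outline of algorithm}

A {\bf\em cycle cover} is a set of edges with exactly one edge entering and one
leaving each vertex. A {\bf\em matching} is a set of vertex-disjoint directed
edges. A multigraph is {\bf\em path-$2$-colorable} if its edges can be split into
two sets, each forming vertex-disjoint directed paths.

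Section~\ref{covers} constructs random cycle covers $A,B$ and random matchings
$X,Y$, with polynomially many outcomes in total. Section~\ref{coloring} defines
the multigraphs {\bf\em admissible} for a cycle cover and a matching, and shows
that they are path-$2$-colorable. Section~\ref{weight} bounds their weight.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Compute a solution $x$ of \eqref{lp} of maximum weight.
\State List all outcomes of $(A,X)$ and of $(A,Y)$.
\State For each of them, build a heaviest admissible multigraph. Let $G_1$ be the
heaviest multigraph found.
\State Path-$2$-color $G_1$ and complete the heavier color class to a tour.
\end{algorithmic}
\caption{The algorithm for even $|V|\ge4$.}
\label{alg}
\end{algorithm}

Theorem~\ref{fine} concerns steps 2--4, and it implies Theorem~\ref{main}. Indeed,
step 1 takes polynomial time \cite{GLS}, and it gives
$\sum_e w(e)x(e)\ge opt$ because tours satisfy \eqref{lp}. Instances with
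$|V|\le3$ are trivial. If $|V|\ge5$ is odd, we try every edge $(u,v)$. We contract
it to a vertex that inherits the edges entering $u$ and those leaving $v$, run
Algorithm~\ref{alg}, and put $(u,v)$ back. When $(u,v)$ lies on an optimal tour,
the result weighs at least $w(u,v)+\frac{27}{40}(opt-w(u,v))\ge\frac{27}{40}opt$.

From now on $|V|\ge4$ is even and $x$ is a fixed solution of \eqref{lp}.

\section{Computation of the cycle covers and matchings}\label{covers}

We use the algorithmic form of Carath\'eodory's theorem \cite{GLS}: if linear
functions can be optimized over a rational polytope in polynomial time, then any
given rational point of it can be written in polynomial time as a convex
combination of its vertices.

\medskip\noindent
{\bf The cycle covers $A$ and $B$.\ }
Consider the vectors $H\in\mathbb R^E$ with
\[
H(\delta^+(v))=H(\delta^-(v))=2\quad(v\in V),\qquad
\lfloor2x(e)\rfloor\le H(e)\le\lceil2x(e)\rceil\quad(e\in E).
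\]
They form a bipartite flow polytope, which is integral and contains $2x$. Hence we
obtain a random integral $H$ with expectation $2x$. Viewed as a multigraph, $H$
has all indegrees and outdegrees equal to $2$, so by K\"onig's theorem it splits
into two cycle covers. We name them $A$ and $B$ in uniformly random order. Thus
$(A,B)$ and $(B,A)$ have the same distribution, and $\Pr[e\in A]=x(e)$.

\medskip\noindent
{\bf The matching $X$.\ }
Regard $E$ as the edge set of an undirected multigraph. By Edmonds' theorem
\cite{Edm}, a nonnegative vector is a convex combination of perfect matchings if
it sums to $1$ at every vertex and to at most $(|S|-1)/2$ inside every odd set
$S$. By \eqref{lp} and the parity of $|V|$, the vector $x/2$ meets these
conditions. Let $X$ be a random perfect matching, independent of $(A,B)$, with
$\Pr[e\in X]=x(e)/2$.

\medskip\noindent
{\bf The matching $Y$.\ }
Split each cycle of $B$ of length at least three into three matchings, numbered
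$1,2,3$ and possibly empty. Number the two edges of each $2$-cycle of $B$ by
$1,2$. Choose $i\in\{1,2,3\}$ and $j\in\{1,2\}$ uniformly and independently of
$(A,B)$. Let $Y$ consist of matching $i$ of every longer cycle and edge $j$ of
every $2$-cycle. Given $(A,B)$, an edge of $B$ belongs to $Y$ with probability
$\frac12$ if it lies on a $2$-cycle of $B$, and with probability $\frac13$
otherwise.

\section{Path-coloring}\label{coloring}

The following lemma is due to Kosaraju, Park and Stein \cite{KPS}. A complete
proof was published by Bl\"aser \cite{B813}.

\begin{lemma}[\cite{KPS,B813}]\label{kps}
Let $D$ be a loopless directed multigraph without $2$-cycles in which every vertex
has indegree at most $2$, outdegree at most $2$ and total degree at most $3$. Then
$D$ is path-$2$-colorable, and a coloring can be found in polynomial time.
\end{lemma}

Let $A$ be a cycle cover and $M$ a matching. A multigraph is {\bf\em admissible}
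for $(A,M)$ if, on every pair $p=\{(u,v),(v,u)\}$, its edges are given by the
following rules.
\begin{enumerate}
\item[(R1)] Suppose $A$ contains exactly one edge $e$ of $p$, and $M$ also
contains an edge of $p$. Take either two copies of $e$, or one copy of the edge
opposite to $e$.
\item[(R2)] Suppose $A$ contains both edges of $p$. Then each of $u,v$
{\bf\em supplies} one edge of $p$, and we take these two edges. Call an edge of
$M\setminus p$ {\bf\em outer}. If an outer edge enters $u$, then $u$ supplies
$(u,v)$. If an outer edge leaves $u$, then $u$ supplies $(v,u)$. Otherwise $u$ is
{\bf\em free} and may supply either edge. The rule for $v$ is symmetric.
\item[(R3)] In all other cases $A$ and $M$ together contain at most one edge of
$p$. Keep that edge, if there is one.
\end{enumerate}
The choices on different pairs do not restrict each other, so a heaviest
admissible multigraph can be built pair by pair.

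\begin{lemma}\label{color}
Every admissible multigraph can be path-$2$-colored in polynomial time.
\end{lemma}
\proofstart
We first check the degree conditions of Lemma~\ref{kps}. They hold in the union of
$A$ and $M$, and hence at every vertex all of whose pairs fall under (R3).

Let a pair fall under (R1), with $e=(u,v)$. The only other edge of $A$ or $M$ at
$u$ is the edge of $A$ entering $u$, and it is kept by (R3). So the indegree and
outdegree of $u$ are $1,2$ or $2,0$. The vertex $v$ is symmetric.

Let a pair on $u,v$ fall under (R2). Then $u$ is incident with the two supplied
edges and at most one outer edge, which is kept by (R3). If there is an outer edge
at $u$, then one of it and the edge supplied by $u$ enters $u$ and the other
leaves $u$. So the degree conditions hold at $u$, and likewise at $v$.

A $2$-cycle can arise only from (R2), when $u$ and $v$ supply different edges.
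There are two possibilities. If each supplies the edge leaving it, then no edge
leaves the set $\{u,v\}$. If each supplies the edge entering it, then no edge
enters this set. In both cases delete the two edges and identify $u$ with $v$. The
new vertex is a sink or a source of degree at most $2$. These $2$-cycles are
vertex-disjoint, so we can treat all of them in this way. The resulting multigraph
satisfies the hypotheses of Lemma~\ref{kps}, and we color it.

It remains to restore the deleted edges. Consider a sink obtained from $u,v$; a
source is symmetric. If both $u$ and $v$ have an outer edge, these edges have
different colors, since they enter the same sink. So in every case we can name the
colors $1,2$ in such a way that the outer edge at $u$, if any, has color $1$ and
the outer edge at $v$, if any, has color $2$. Give $(u,v)$ color $1$ and $(v,u)$
color $2$. Then no two edges of one color share a head or a tail. No monochromatic
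cycle meets $\{u,v\}$, because no edge leaves this set and its two edges have
different colors.
\proofend

\section{The weight of the multigraphs}\label{weight}

Fix a pair $p=\{f,r\}$, where $f=(u,v)$, $r=(v,u)$ and $x(f)\ge x(r)$. Put
\[
a=x(f),\qquad b=x(r),\qquad m=a+b,
\]
\[
q=\Pr[p\subseteq A],\qquad
s=\Pr[p\subseteq A,\ B\cap p=\emptyset],\qquad
h=\Pr[p\subseteq A,\ f\in B].
\]
By \eqref{lp} we have $m\le1$. Hence $b\le\frac12$, so $H(r)\le1$ and $r$ never
lies in both covers. It follows that
\begin{equation}\label{qsh}
q=s+h\le b,\qquad h\le\max\{0,\,a-\tfrac12\}.
\end{equation}
For the second inequality, the event defining $h$ and the same event with $A,B$
exchanged are disjoint. Both have probability $h$ and both imply $H(f)=2$.
Finally, $\Pr[H(f)=2]=\max\{0,2a-1\}$.

In the next two lemmas we make the choices in (R1) and (R2) at random. A heaviest
admissible multigraph weighs at least as much as any outcome of these choices.

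\begin{lemma}\label{first}
Let $0\le\mu\le m$ and $0\le c\le(a-q)m/2$. For $(A,X)$, the choices on $p$ can be
made so that the expected numbers of copies of $f$ and $r$ are
\[
\tfrac32a+q\bigl(\mu-\tfrac32b\bigr)-2c
\qquad\text{and}\qquad
\tfrac32b+q\bigl(m-\mu-\tfrac32a\bigr)+c .
\]
\end{lemma}
\proofstart
We may assume $m>0$. First let $c=0$. In (R1) take two copies, and in (R2) let a
free vertex supply $f$ with probability $\mu/m$. Recall that $X$ is independent of
$A$ and meets $p$ with probability $m/2$. We count the copies of $f$.
\begin{itemize}
\item With probability $a-q$ we have $A\cap p=\{f\}$. The expected count is then
$1+m/2$.
\item With probability $1-m+q$ we have $A\cap p=\emptyset$. The expected count is
then $a/2$.
\item With probability $q$ we have $p\subseteq A$. An outer edge enters $u$ with
probability $(1-b)/2$, and one leaves $v$ with the same probability. Since $X$ is
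perfect, each of $u,v$ is free exactly when $X$ meets $p$. The expected count is
then $1-b+\mu$.
\item If $A\cap p=\{r\}$, the count is $0$.
\end{itemize}
The total is
\[
(a-q)\Bigl(1+\frac m2\Bigr)+(1-m+q)\frac a2+q(1-b+\mu)
=\frac32a+q\Bigl(\mu-\frac32b\Bigr).
\]
The count for $r$ follows by exchanging $a$ with $b$ and $\mu$ with $m-\mu$.

Rule (R1) applies with $e=f$ with probability $(a-q)m/2$. On a part of this event
of probability $c$, take one copy of $r$ in place of two copies of $f$.
\proofend

\begin{lemma}\label{second}
For $(A,Y)$, the choices on $p$ can be made so that the expected numbers of copies
of $f$ and $r$ are $\frac43a+\frac s6$ and $\frac43b+\frac s6$.
\end{lemma}
\proofstart
In (R1) take two copies. In (R2) let a free vertex supply $r$ if $f\in B$, and a
uniformly random edge of $p$ otherwise. Condition on the two cycle covers, but not
on which of them is called $A$. Let $P$ and $Q$ be their intersections with $p$.
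Apart from the trivial case $P=Q=\emptyset$, the possibilities up to order are
listed below, with the expected numbers of copies of $(f,r)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|cc|c}
P&Q&A\cap p=P&A\cap p=Q&\text{average}\\\hline
\{f\}&\emptyset&(1,0)&(\frac13,0)&(\frac23,0)\\
\{r\}&\emptyset&(0,1)&(0,\frac13)&(0,\frac23)\\
\{f\}&\{f\}&(\frac43,0)&(\frac43,0)&(\frac43,0)\\
\{f\}&\{r\}&(\frac43,0)&(0,\frac43)&(\frac23,\frac23)\\
\{f,r\}&\{f\}&(\frac23,\frac43)&(2,0)&(\frac43,\frac23)\\
\{f,r\}&\emptyset&(1,1)&(\frac12,\frac12)&(\frac34,\frac34)
\end{array}
\]
If $B$ contains exactly one edge of $p$, that edge lies on a cycle of length at
least three. So the entries with $p\not\subseteq A$ follow directly from (R1),
(R3) and the definition of $Y$. Two entries remain.

Let $p\subseteq A$ and $B\cap p=\{f\}$. The only possible outer edge at $u$ is the
edge of $B$ entering $u$, which lies in $Y$ with probability $\frac13$. The same
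holds for the edge of $B$ leaving $v$. So each of $u,v$ supplies $f$ with
probability $\frac13$, and $r$ otherwise.

Let $p\subseteq A$ and $B\cap p=\emptyset$. The edges of $B$ entering and leaving
$u$ lie on the same cycle, so they are equally likely to be in $Y$. Hence $u$
supplies $f$ with probability $\frac12$, and so does $v$.

In every row the average is $\frac23(H(f),H(r))$, except in the last, where both
coordinates are larger by $\frac1{12}$. The last row has probability $2s$, and $H$
has expectation $2x$. The lemma follows.
\proofend

Now use $(A,X)$ with probability $\frac25$ and $(A,Y)$ with probability $\frac35$.
Put $d=8c$. By Lemmas~\ref{first} and~\ref{second}, the expected numbers of copies
of $f$ and $r$ are $\frac75a-\frac1{20}D_f$ and $\frac75b-\frac1{20}D_r$, where
\begin{equation}\label{deficit}
D_f=12qb-8q\mu-2s+2d,\qquad D_r=4q(a-2b)+8q\mu-2s-d .
\end{equation}
The parameters $\mu\in[0,m]$ and $d\in[0,4(a-q)m]$ may be chosen separately for
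each pair.

\begin{lemma}\label{numbers}
If $p$ is not lopsided, the parameters can be chosen so that $D_f\le0$ and
$D_r\le0$. If $p$ is lopsided, they can be chosen so that $D_f\le a$ and
$D_r\le b$.
\end{lemma}
The proof is a calculation and is given in Section~\ref{deferred}.

\medskip
\noindent{\bf Proof of Theorem~\ref{fine}.~}
By Lemma~\ref{numbers} there is a random admissible multigraph in which each edge
$e$ has expected multiplicity at least $\frac75x(e)$ if $e\notin L$, and at least
$\frac{27}{20}x(e)$ if $e\in L$. The multigraph $G_1$ is at least as heavy as
every outcome, so
\[
w(G_1)\ \ge\ \frac75\sum_{e\in E}w(e)x(e)-\frac1{20}\sum_{e\in L}w(e)x(e).
\]
By Lemma~\ref{color} we find vertex-disjoint paths of weight at least $w(G_1)/2$.
Joining them into a tour adds only edges of nonnegative weight.
\proofend

The loss on lopsided pairs cannot be removed by changing the proportion $2:3$. For
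$a=\frac34$, $b=h=\frac14$ and $s=0$, Lemma~\ref{first} gives the pair at most
$\frac{11}8$ copies in expectation and Lemma~\ref{second} gives it $\frac43$. The
ratio $\frac7{10}$ would require $\frac75$.

\section{Deferred proof}\label{deferred}

\noindent{\bf Proof of Lemma~\ref{numbers}.~}
If $b=0$, then $q=s=0$, and $\mu=d=0$ gives $D_f=D_r=0$. So let $b>0$. Then $p$ is
lopsided exactly when $a>\frac12$. If it is not lopsided, \eqref{qsh} gives $h=0$
and $q=s$.

\medskip\noindent
\emph{Case 1: $a\le3b$.} Take $\mu=(3b-a)/2\in[0,m]$ and $d=0$. Then
\eqref{deficit} becomes
\[
D_f=4qa-2s,\qquad D_r=4qb-2s .
\]
If $p$ is not lopsided, both are at most $0$, since $q=s$ and $b\le a\le\frac12$.

Let $p$ be lopsided. Adding $h\le b$ and $h\le a-\frac12$ gives $h\le\frac14$.
Hence
\[
D_r=4hb+2s(2b-1)\le4hb\le b .
\]
Moreover $q\le b\le1-a$, and $a\le3b\le3(1-a)$ gives $a\le\frac34$. Hence
\[
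D_f=2q(2a-1)+2h\le(2a-1)(3-2a)=a-(1-a)(3-4a)\le a .
\]

\medskip\noindent
\emph{Case 2: $a>3b$.} Here $b<\frac14$. Take $\mu=0$. If $p$ is not lopsided,
then $b<\frac16$, and $d=0$ gives
\[
D_f=2s(6b-1)\le0,\qquad D_r=2s(2a-4b-1)\le0 .
\]

Let $p$ be lopsided, and take $d=\max\{0,\,4q(a-2b)-b\}$. This value is allowed,
since $q\le m$ and $0\le a-2b\le a-q$. By \eqref{deficit} we get $D_r\le b$ and
$D_f\le12b^2+2d$.

If $d=0$, then $D_f\le4b\cdot3b\le a$. If $d>0$, then $q\le b$ gives
$D_f\le8ab-4b^2-2b$, that is,
\[
a-D_f\ \ge\ 4b^2+2b-a(8b-1).
\]
The right-hand side is nonnegative when $b\le\frac18$. When $b>\frac18$, the bound
$a\le1-b$ shows that it is at least $(1-3b)(1-4b)\ge0$.
\proofend

\end{document}
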